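\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

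\begin{document}

\title[Gorenstein projective modules over PI rings]
{The Gorenstein projective modules are precovering over noetherian PI rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any noetherian ring satisfying a polynomial identity, every module
is shown to have a special Gorenstein projective precover, and every
Gorenstein projective module is shown to be Gorenstein flat.  No
dualizing complex, bound on dimension, or finiteness over the centre is
assumed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper establishes the existence of Gorenstein projective precovers
over all noetherian rings with a polynomial identity (PI rings).  I
begin with the terminology.

A {\em precover} of a module $M$ by a class $\mathsf G$ is a homomorphism
$G \to M$, with $G$ in $\mathsf G$, through which all other homomorphisms
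from $\mathsf G$ to $M$ factor.  It is {\em special} if it is surjective
and its kernel $L$ has $\Ext^1(\mathsf G,L)=0$.  When every module has a
precover, $\mathsf G$ is called precovering, and derived functors
relative to $\mathsf G$ can be defined.

An exact complex $X$ of projective modules is {\em totally acyclic} if
$\Hom(X,P)$ is exact for all projective modules $P$.  The cycle modules of
such complexes are the {\em Gorenstein projective} modules.  The cycle
modules of those exact complexes of flat modules which stay exact when
tensored with any injective right module are the {\em Gorenstein flat}
modules.  Two basic questions are whether the Gorenstein projective
modules are precovering, and whether they are Gorenstein flat.

J\o rgensen \cite{Jorgensen} proved the precovering property for rings
with a dualizing complex.  His non-commutative applications were to
complete semi-local PI algebras and to certain filtered algebras.  The
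result has since been extended to right coherent rings over which flat
modules have finite projective dimension; see \cite{MS} and \cite{EIY}.
A general noetherian ring does not satisfy this condition.  The state of
the art beyond it is the theorem of Hua, Li, and Zhang \cite{HLZ}, which
answers both questions affirmatively for algebras that are finite modules
over a commutative noetherian ring.  Their proof localizes and completes
at maximal ideals of the base ring.  A noetherian PI ring need not offer
such a base ring: its centre can be too small to be of any use.  The
following result dispenses with the base ring.

\begin{Main}
Let $R$ be a noetherian PI ring, or a ring which is finitely generated as
a right module over a commutative noetherian subring.  Then each
$R$-module has a special Gorenstein projective precover, and each
Gorenstein projective $R$-module is Gorenstein flat.
\end{Main}

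As in \cite{Jorgensen}, the work is done in the homotopy category of
complexes of projective modules.  The task is to show that if $\Hom(X,P)$
is exact for all projective $P$, then $E\otimes X$ is exact for all
injective right modules $E$ (theorem \ref{thm:complexes}).

The point is that such an $X$ is orthogonal to every left bounded complex
of projective modules.  This includes the compact object attached to any
finitely generated right module $N$, and homotopy colimits of the Koszul
complexes built on it.  Hence local cohomology can be formed with respect
to endomorphisms of $N$, which need not come from central elements of
$R$.  For a suitable $N$ the local cohomology is artinian, and
orthogonality then turns into a uniform vanishing statement (lemma
\ref{lem:artinian-negligible} and proposition \ref{pro:test}).  In
section \ref{sec:PI}, I show that over a noetherian PI ring the trace
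rings of the prime factor rings supply enough suitable modules.

Let me record the debts to earlier work.  The idea of testing $X$ against
artinian local cohomology is from \cite{HLZ}.  What is added here is the
passage to compact objects and their endomorphisms, and an argument which
needs neither Matlis duality nor a dualizing complex over a completion.
The tools from purity are due to Krause \cite{Krause}.  The final step
from complexes to special precovers is a theorem of \v Saroch and
\v S\v tov\'\i\v cek \cite{SS}.  Lemma \ref{lem:ext} is a finiteness result of
the kind proved by Stafford and Zhang \cite[sec.\ 3]{SZ}; I include a
proof of the form that is needed.

The theorem falls short of the precovering property for all noetherian
rings, which I have not been able to decide in ZFC.  Under large cardinal
hypotheses that property holds for all rings, by \cite{Cox} and
\cite{CIS}.  The second assertion of the theorem is false for general
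coherent rings, by \cite{Zhang}.

\medskip\noindent
{\em Notation. }
Modules are left modules unless otherwise stated, and ``noetherian''
without a side means left and right noetherian.  Complexes are indexed
cohomologically, and $\Sigma$ is suspension.  A class of finitely generated
right modules is {\em thick} if it contains $0$, is closed under direct
summands, and contains the third term of a short exact sequence whenever
it contains two.

I use two standard theorems from \cite[chp.\ 13]{MR}.  By Kaplansky's
theorem, a primitive PI ring is simple artinian.  By Posner's theorem,
inverting the non-zero central elements of a prime PI ring gives a finite
dimensional central simple algebra.

\begin{Definition}
\label{def:test}
A {\em test bimodule} for a right noetherian ring $R$ is a bimodule
${}_TN_R$ with the following properties.
\begin{enumerate}
\item $T$ is a right noetherian PI ring which is integral over a central
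subring $C$.
\item $N$ is finitely generated over $R$.
\item $\Ext^j_{R^\op}(N,M)$ is a finitely generated right $T$-module for
each $j$ and each finitely generated right $R$-module $M$.
\end{enumerate}
\end{Definition}

The following setup is in force in sections \ref{sec:complexes} and
\ref{sec:modules}.  It is verified for the rings of the theorem in
section \ref{sec:PI}.

\begin{Setup}
\label{set:main}
Let $R$ be a right noetherian ring such that each thick class of finitely
generated right $R$-modules which contains all test bimodules also
contains $R$.
\end{Setup}

\section{Three lemmas}
\label{sec:lemmas}

In this section, $T$ and $C$ are as in definition \ref{def:test}(1), and
$\fm$ is a maximal ideal of $C$.

\begin{Lemma}
\label{lem:nakayama}
The ring $T/\fm T$ is right artinian.  If $U$ is a finitely generated
right $T$-module with $U=U\fm$, then $Uc=0$ for some $c\in C\setminus\fm$.
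\end{Lemma}

\begin{proof}
The centre of a prime factor ring of $T/\fm T$ is a domain which is
integral over the field $C/\fm$, so it is a field.  By Posner's theorem
the prime factor ring is simple artinian.  Since $T/\fm T$ is right
noetherian, some finite product of its prime ideals is zero, so it has
finite length as a right module.

For the second claim it suffices to show $U_\fm=0$.  If this fails, let
$L$ be a simple quotient of the $T_\fm$-module $U_\fm$.  By Kaplansky's
theorem, the centre of $T_\fm/\operatorname{ann}L$ is a field.  This field
is integral over the image of $C_\fm$, so that image is a field too.  Hence
$L\fm=0$, contradicting $U=U\fm$.
\end{proof}

Choose $a_1,\dots,a_n\in\fm$ which generate $\fm T$ as a right ideal.  For
$m=(m_1,\dots,m_n)$ with all $m_i\geq1$, write
\[
  K(a^m)=\bigotimes_i\big(C\xrightarrow{a_i^{m_i}}C\big),
  \qquad
  \check C=\bigotimes_i\big(C\longrightarrow C[a_i^{-1}]\big)
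\]
for the Koszul complex, in degrees $-n,\dots,0$, and the \v Cech complex,
in degrees $0,\dots,n$.  For a complex $W$ of right $T$-modules, set
$\Gamma W=W\otimes_C\check C$.  Each cohomology class of $\Gamma W$ is killed
by a power of each $a_i$.  The complex $K(a^m)$ becomes contractible when
any $a_i$ is inverted, so there is a natural quasi-isomorphism
\begin{equation}
\label{equ:koszul}
  \Gamma W\otimes_CK(a^m)\xrightarrow{\ \simeq\ }W\otimes_CK(a^m).
\end{equation}

The next lemma is well known for commutative rings.

\begin{Lemma}
\label{lem:artinian}
If each $\HH^jW$ is finitely generated over $T$, then each $\HH^j\Gamma W$
is artinian.
\end{Lemma}

\begin{proof}
First let $a\in C$, and let $H$ be a right $T$-module in which each element
is killed by a power of $a$.  Write $H[a^r]$ for the kernel of $a^r$.  I
claim that $H$ is artinian if $H[a]$ is.

For a submodule $V\subseteq H$, set
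\[
  V_r=(V\cap H[a^{r+1}])a^r\subseteq H[a].
\]
These modules decrease as $r$ grows.  If $V'\subseteq V$ and $V'_r=V_r$ for
all $r$, then induction on $r$ gives $V'\cap H[a^r]=V\cap H[a^r]$, so
$V'=V$.  Given a descending chain of submodules $V^{(i)}$, choose a minimal
one among all the $V^{(i)}_r$, say $V^{(i_0)}_{r_0}$.  Then $V^{(i)}_r$ is
constant for $i\geq i_0$ and $r\geq r_0$.  For each of the finitely many
$r<r_0$, it is eventually constant in $i$.  So the chain stabilizes, and
the claim holds.

Now let $L_0=\Gamma W$, and let $L_i$ be the mapping cone of $a_i$ on
$L_{i-1}$.  By \eqref{equ:koszul}, the cohomology modules of $L_n$ are
finitely generated and killed by $\fm$, so they are artinian by lemma
\ref{lem:nakayama}.  The kernel of $a_i$ on $\HH^jL_{i-1}$ is a quotient of
$\HH^{j-1}L_i$.  The claim and descending induction on $i$ therefore show
that each $\HH^jL_i$ is artinian.
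\end{proof}

\begin{Lemma}
\label{lem:uniform}
Fix $j$, and let
\[
  W_{n+1}\longrightarrow W_n\longrightarrow\cdots\longrightarrow W_0
\]
be morphisms in the derived category of right $T$-modules.  Suppose that
the cohomology modules of $W_0$ are finitely generated, and that each of
the morphisms is sent to zero by $\HH^q\Gamma$ for $j\leq q\leq j+n$.  Then
the image $U$ of $\HH^jW_{n+1}\to\HH^jW_0$ satisfies $U=U\fm$.
\end{Lemma}

\begin{proof}
Filter the left hand side of \eqref{equ:koszul} by Koszul degree.  This
gives a natural filtration of $\HH^j(W\otimes_CK(a^m))$ with $n+1$
quotients.  They are natural subquotients of the modules
\[
  \HH^q(\Gamma W)\otimes_CK(a^m)^{j-q},\qquad j\leq q\leq j+n.
\]
Each of the $n+1$ given morphisms is zero on these quotients, so their
composite is zero on $\HH^j(-\otimes_CK(a^m))$.  Consequently
\begin{equation}
\label{equ:dies}
  U \text{ maps to zero in } \HH^j(W_0\otimes_CK(a^m)) \text{ for every } m.
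\end{equation}

Suppose $U\neq U\fm$.  I will find an $m$ violating \eqref{equ:dies}.
Start with $V_0=W_0$ and $U_0=U$.  Assume given a complex $V_{i-1}$ with
finitely generated cohomology modules, and a submodule $U_{i-1}$ of
$H=\HH^jV_{i-1}$ with $U_{i-1}\neq U_{i-1}\fm$.  The kernels of the powers of
$a_i$ on $H/U_{i-1}$ stabilize, so there is $m_i\geq1$ with
\[
  U_{i-1}\cap Ha_i^{m_i}\subseteq U_{i-1}a_i .
\]
Let $V_i$ be the mapping cone of $a_i^{m_i}$ on $V_{i-1}$, and let $U_i$ be
the image of $U_{i-1}$ in $\HH^jV_i$.  The kernel of $H\to\HH^jV_i$ is
$Ha_i^{m_i}$, so
\[
  U_i/U_i\fm\cong U_{i-1}/U_{i-1}\fm\neq0.
\]
After $n$ steps, $V_n=W_0\otimes_CK(a^m)$, and the image $U_n$ of $U$ is
non-zero.
\end{proof}

\section{Complexes}
\label{sec:complexes}

Let $\sK$ be the homotopy category of complexes of projective
$R$-modules, and let $\sD$ be the bounded derived category of finitely
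generated right $R$-modules.  For $M$ in $\sD$, choose a right bounded
resolution $F_M$ by finitely generated projective right modules, and set
\[
  M^\dagger=\Hom_{R^\op}(F_M,R).
\]
The following is due to Neeman \cite[props.\ 7.12 and 7.14]{Neeman}; see
also \cite{Jorgensen2}.  It only requires $R$ to be right coherent.

\begin{Lemma}
\label{lem:compact}
The category $\sK$ is compactly generated, and $(-)^\dagger$ is a
triangulated equivalence from $\sD^\op$ to the subcategory $\sK^c$ of
compact objects.
\end{Lemma}

From here until theorem \ref{thm:complexes}, fix $X$ in $\sK$ such that
$\Hom_R(X,R^{(\NN)})$ is exact.  The complex $X$ itself need not be exact.

\begin{Lemma}
\label{lem:bounded}
Let $G$ be a complex of countably generated projective modules with
$G^i=0$ for $i\ll0$.  Then $\Hom_\sK(X,\Sigma^qG)=0$ for each $q$.
\end{Lemma}

\begin{proof}
Each $G^i$ is a direct summand of $R^{(\NN)}$, so $\Hom_R(X,G/G^{>r})$ is
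exact for each $r$.  The complex $\Hom_R(X,G)$ is the inverse limit of this
tower of exact complexes.  The maps in the tower are surjective, so the
limit is exact.
\end{proof}

\begin{Definition}
A {\em refinement} of a morphism $\xi:M^\dagger\to X$ is a morphism
$u:M'\to M$ in $\sD$ such that $\xi=\xi'u^\dagger$ for some
$\xi':(M')^\dagger\to X$.  An additive functor $H$ from $\sD$ to abelian
groups is {\em negligible} if each $\xi:M^\dagger\to X$ has a refinement $u$
with $H(u)=0$.
\end{Definition}

\begin{Remark}
\label{rmk:refine}
(1) If $u$ refines $\xi$ by means of $\xi'$, and $u'$ refines $\xi'$, then
$uu'$ refines $\xi$.  Thus, given finitely many negligible functors, there
is one refinement killed by all of them.

(2) Given two refinements $u_i:M_i\to M$ of $\xi$, there is a refinement
which factors through both.  Indeed, $(\xi'_1,\xi'_2)$ vanishes on
\[
  (u_1^\dagger,-u_2^\dagger):M^\dagger\to M_1^\dagger\oplus M_2^\dagger,
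\]
so it factors through the cone, which is compact.

(3) Direct summands of negligible functors are negligible.  If
$H_1\to H\to H_2$ is exact and $H_1$, $H_2$ are negligible, then so is $H$.
To see this, choose $u$ and $u'$ as in (1) with $H_1(u)=0$ and $H_2(u')=0$;
then $H(uu')=0$.
\end{Remark}

\begin{Lemma}
\label{lem:artinian-negligible}
Let $Y$ in $\sK$ satisfy $\Hom_\sK(X,Y)=0$.  Suppose that
$H=\Hom_\sK((-)^\dagger,Y)$ lifts to a functor from $\sD$ to artinian right
modules over some ring $T$.  Then $H$ is negligible.
\end{Lemma}

\begin{proof}
For $Z$ in $\sK$, let $h_Z$ be the restriction of $\Hom_\sK(-,Z)$ to
$\sK^c$.  It is an object of the category of contravariant additive
functors from $\sK^c$ to abelian groups.  By assumption, $h_Y$ takes
objects to artinian $T$-modules and morphisms to $T$-linear maps.

I first show by Baer's criterion that $h_Y$ is injective.  Let $B$ be
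compact, let $\mathfrak b\subseteq h_B$ be a subfunctor, and let
$\varphi:\mathfrak b\to h_Y$ be a morphism.  For $f:B'\to B$ in
$\mathfrak b$, set
\[
  A_f=\{\,y\in h_Y(B)\mid yf=\varphi(f)\,\}.
\]
Complete $f$ to a distinguished triangle
$B''\xrightarrow{g}B'\xrightarrow{f}B\to$.  Then
$\varphi(f)g=\varphi(fg)=0$, so $A_f$ is non-empty.  Hence $A_f$ is a coset of
the $T$-submodule $\Ker h_Y(f)$.  Moreover,
$A_{f_1}\cap A_{f_2}=A_{(f_1,f_2)}$.  As $h_Y(B)$ is artinian, one of the
$A_f$ is contained in all the others, and any of its elements extends
$\varphi$ to $h_B$.  So $h_Y$ is injective.

By \cite[thm.\ 1.8]{Krause}, injectivity of $h_Y$ implies that
\[
  \Hom_\sK(X,Y)\longrightarrow\Hom(h_X,h_Y)
\]
is bijective.  Therefore $\Hom(h_X,h_Y)=0$.

Now let $\xi:M^\dagger\to X$ be given.  By remark \ref{rmk:refine}(2), the
images of the maps $H(u)$, where $u$ runs through the refinements of
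$\xi$, form a downward directed family of submodules of the artinian
module $H(M)$.  So the family has a least member, and it remains to show
that an element $y$ lying in all the images is zero.

Let $g:B\to M^\dagger$ be a morphism in $\sK^c$ with $\xi g=0$.  Then $\xi$
factors through the cone of $g$, which gives a refinement $u$ with
$u^\dagger g=0$.  Since $y$ lies in the image of $H(u)$, it follows that
$yg=0$.  Hence $\xi\mapsto y$ defines a morphism to $h_Y$ from the
subfunctor of $h_X$ generated by $\xi$.  It extends to $h_X$ by
injectivity, so it is zero.  Thus $y=0$.
\end{proof}

Lemma \ref{lem:artinian-negligible} and section \ref{sec:lemmas} combine
to give the main step.

\begin{Proposition}
\label{pro:test}
If ${}_TN_R$ is a test bimodule, then $\Hom_\sD(N,\Sigma^j-)$ is negligible
for each $j$.
\end{Proposition}

\begin{proof}
Consider the functor $W(M)=\RHom_{R^\op}(N,M)$ from $\sD$ to the derived
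category of right $T$-modules.  It has
$\HH^jW(M)=\Hom_\sD(N,\Sigma^jM)$, and these $T$-modules are finitely
generated by definition \ref{def:test}(3).

Fix a maximal ideal $\fm$ of $C$, and use the notation of section
\ref{sec:lemmas}.  For $r\geq1$, let
\[
  N_r=K(a^{(r,\dots,r)})\otimes_CN.
\]
These are complexes of $T$-$R$-bimodules in degrees $-n,\dots,0$, and they
form an inverse system in the usual way.  The direct limit of the
$C$-duals of the Koszul complexes is $\check C$.  Computing with an
injective resolution of $M$ therefore gives an isomorphism
\[
  \colim_r\Hom_\sD(N_r,\Sigma^qM)\cong\HH^q\Gamma W(M)
\]
which is natural in $M$.

Let $Y$ be the homotopy colimit of the sequence
$N_1^\dagger\to N_2^\dagger\to\cdots$ in $\sK$.  It is defined by a
distinguished triangle
\[
  G\longrightarrow G\longrightarrow Y\longrightarrow,
  \qquad G=\bigoplus_rN_r^\dagger .
\]
Each $N_r^\dagger$ can be taken to be a complex of finitely generated
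projective modules in non-negative degrees.  So lemma \ref{lem:bounded}
applies to $G$, and gives $\Hom_\sK(X,\Sigma^qY)=0$ for each $q$.  On the
other hand, $M^\dagger$ is compact, so
\[
  \Hom_\sK(M^\dagger,\Sigma^qY)
  \cong\colim_r\Hom_\sK(M^\dagger,\Sigma^qN_r^\dagger)
  \cong\HH^q\Gamma W(M),
\]
naturally in $M$.  The right hand side is an artinian $T$-module by lemma
\ref{lem:artinian}.  By lemma \ref{lem:artinian-negligible}, the functor
$\HH^q\Gamma W(-)$ is negligible for each $q$.

Now let $\xi:M^\dagger\to X$ be given.  For a refinement $u$ of $\xi$, let
$U(u)\subseteq\HH^jW(M)$ be the image of $\HH^jW(u)$.  By remark
\ref{rmk:refine}(1), I can choose $n+1$ successive refinements, each of
which is killed by $\HH^q\Gamma W$ for $j\leq q\leq j+n$.  Call their
composite $u_\fm$.  Lemma \ref{lem:uniform} gives $U(u_\fm)=U(u_\fm)\fm$.  By
lemma \ref{lem:nakayama}, some $c_\fm\in C\setminus\fm$ kills $U(u_\fm)$.

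As $\fm$ varies, the elements $c_\fm$ generate the unit ideal of $C$, and so
do finitely many of them.  By remark \ref{rmk:refine}(2), there is a
refinement $u$ which factors through the corresponding $u_\fm$.  Then $U(u)$
is killed by the unit ideal, so $\HH^jW(u)=0$.
\end{proof}

\begin{Theorem}
\label{thm:complexes}
Let $R$ be as in setup \ref{set:main}, and let $X$ be a complex of
projective $R$-modules for which $\Hom_R(X,R^{(\NN)})$ is exact.  Then
$E\otimes_RX$ is exact for each injective right $R$-module $E$.
\end{Theorem}

\begin{proof}
Consider the finitely generated right modules $N$ for which all the
functors $\Hom_\sD(N,\Sigma^j-)$ are negligible.  They form a thick class by
remark \ref{rmk:refine}(3), and the class contains the test bimodules by
proposition \ref{pro:test}.  Hence it contains $R$.  In other words, the
cohomology functors $\HH^j$ on $\sD$ are negligible.

The functor $k=\HH^{-j}(E\otimes_R-)$ on $\sK$ is homological and respects
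coproducts.  Such a functor is determined by its values on compact
objects: $k(X)$ is the colimit of the groups $k(B)$ over all morphisms
$B\to X$ with $B$ compact, see \cite[sec.\ 2]{Krause}.  So each element of
$k(X)$ lies in the image of $k(\xi)$ for some $\xi:M^\dagger\to X$.  Since $E$
is injective, there are natural isomorphisms
\[
  k(M^\dagger)\cong\HH^{-j}\Hom_{R^\op}(F_M,E)\cong\Hom_{R^\op}(\HH^jM,E).
\]
Choose a refinement $u$ of $\xi$ with $\HH^j(u)=0$.  Then $k(u^\dagger)=0$,
whence $k(\xi)=0$.  Thus $k(X)=0$.
\end{proof}

\section{Modules}
\label{sec:modules}

Following \cite{SS}, call a module {\em projectively coresolved Gorenstein
flat} if it is a cycle module of an exact complex $X$ of projective
modules such that $E\otimes_RX$ is exact for each injective right module
$E$.  Over any ring, two facts are known about these modules.
\begin{enumerate}
\item[(a)] Such a module $G$ has $\Ext^1_R(G,F)=0$ for each flat module $F$
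\cite[thm.\ 4.4]{SS}.
\item[(b)] They form the left hand class of a complete hereditary
cotorsion pair \cite[thm.\ 4.9]{SS}.  In particular, each module has a
special precover by them.
\end{enumerate}

\begin{Lemma}
\label{lem:equivalent}
The following are equivalent for an exact complex $X$ of projective
$R$-modules.
\begin{enumerate}
\item $X$ is totally acyclic.
\item $\Hom_R(X,R^{(\NN)})$ is exact.
\item $E\otimes_RX$ is exact for each injective right module $E$.
\item $\Hom_R(X,F)$ is exact for each flat module $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (2) are trivial, and
(2) $\Rightarrow$ (3) is theorem \ref{thm:complexes}.  For
(3) $\Rightarrow$ (4), apply (a) to the cycle modules of $X$.
\end{proof}

\begin{Theorem}
\label{thm:modules}
Let $R$ be as in setup \ref{set:main}.  Then the Gorenstein projective
$R$-modules are precisely the projectively coresolved Gorenstein flat
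ones.  They are Gorenstein flat, they form the left hand class of a
complete hereditary cotorsion pair, and each $R$-module has a special
Gorenstein projective precover.
\end{Theorem}

\begin{proof}
The two classes agree by lemma \ref{lem:equivalent}.  Their members are
Gorenstein flat because projective modules are flat, and the remaining
statements are (b).
\end{proof}

\begin{Remark}
Let $E$ be the direct sum of one copy of each indecomposable injective
right $R$-module.  By lemma \ref{lem:equivalent}, the category $\sE(R)$ of
totally acyclic complexes is the kernel of the homological functor
$\HH^0((R\oplus E)\otimes_R-)$ on $\sK$.  Together with lemma
\ref{lem:compact}, this is all that the Bousfield localization argument of
\cite[prop.\ 2.2]{Jorgensen} requires.  So the inclusion $\sE(R)\to\sK$ has
a right adjoint.
\end{Remark}

\section{PI rings}
\label{sec:PI}

This section verifies setup \ref{set:main} for the rings in the theorem
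of the introduction.  In the three lemmas below, $R$ is a noetherian PI
ring.

A module over a prime factor ring of $R$ is {\em torsion} if each element
is killed by a non-zero central element.  A finitely generated torsion
module is killed by a single such element.

\begin{Lemma}
\label{lem:generation}
Let $\sS$ be a thick class of finitely generated right $R$-modules.
Suppose that, for each prime ideal $\fq$ such that $\sS$ contains all
finitely generated torsion right $R/\fq$-modules, $\sS$ also contains a
non-zero torsion free right $R/\fq$-module.  Then $\sS$ contains all
finitely generated right $R$-modules.
\end{Lemma}

\begin{proof}
If not, let $\fq$ be an ideal which is maximal with the property that some
finitely generated right $R/\fq$-module $M$ lies outside $\sS$.  If $I$ and
$J$ were strictly larger ideals with $IJ\subseteq\fq$, then $M/MI$ and $MI$
would lie in $\sS$, and so would $M$.  Hence $\fq$ is prime.

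By maximality, $\sS$ contains the finitely generated torsion modules over
$\bar R=R/\fq$.  So it contains a non-zero torsion free module $L$.  The
quotient ring $\bar Q$ of $\bar R$ is simple artinian, so there are a
finitely generated module $M'$ and an isomorphism
\[
  (M\oplus M')\otimes_{\bar R}\bar Q\cong L^r\otimes_{\bar R}\bar Q .
\]
Clearing a central denominator gives a homomorphism $M\oplus M'\to L^r$
whose kernel and cokernel are torsion.  So $M$ is in $\sS$, a
contradiction.
\end{proof}

\begin{Lemma}
\label{lem:dual}
Let $\bar R$ be a prime factor ring of $R$ with quotient ring $\bar Q$, and
let $U$ be an $R$-$\bar R$-bimodule which is finitely generated on both
sides.  Set
\[
  V=U\otimes_{\bar R}\bar Q,\qquad V^*=\Hom_{\bar Q^\op}(V,\bar Q).
\]
If an $\bar R$-$R$-subbimodule $B$ of $V^*$ is finitely generated on the
left, then it is finitely generated on the right.
\end{Lemma}

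\begin{proof}
I may replace $U$ by its image in $V$.  If $V'$ is a proper non-zero
$R$-$\bar Q$-subbimodule of $V$, then $V'$ and $V/V'$ arise in the same way
from $U\cap V'$ and $U/(U\cap V')$.  Moreover, $B$ is an extension of a
subbimodule of $(V')^*$ by one of $(V/V')^*$, and both are finitely
generated on the left.  By induction on the length of $V$ over $\bar Q$, I
may thus assume that $V$ is a simple bimodule.

The left annihilator $\fp$ of $V$ is then a prime ideal.  Let $R'=R/\fp$,
with quotient ring $Q'$.  The non-zero central elements of $R'$ act
bijectively on $V$, so $V$ is a left $Q'$-module.  Its submodule $Q'U$ has
finite length.  The non-zero central elements of $\bar R$ act injectively
on $Q'U$, hence bijectively, and so $Q'U=V$.

It follows that $V$ is finite dimensional over both the centre $K'$ of $Q'$
and the centre $\bar K$ of $\bar Q$.  These two fields generate a
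commutative subring $D$ of the division ring of bimodule endomorphisms of
$V$.  The ring $D$ is a domain, and it is finite dimensional over both $K'$
and $\bar K$, so it is a field.  There are isomorphisms of
$\bar Q$-$Q'$-bimodules
\[
  V^*\cong\Hom_{\bar K}(V,\bar K)\cong\Hom_D(V,D)
  \cong\Hom_{K'}(V,K')\cong\Hom_{Q'}(V,Q').
\]
The outer two are given by composition with the reduced traces of $\bar Q$
and $Q'$.  The inner two are given by composition with non-zero linear
forms $D\to\bar K$ and $D\to K'$.

So I may regard $B$ as a subbimodule of $\Hom_{Q'}(V,Q')$.  The latter
contains the $\bar R$-$R'$-subbimodule $H=\Hom_{R'}(U,R')$, which is
finitely generated on the right.  Choose a non-zero central element $z$ of
$R'$ which multiplies a finite set of left generators of $B$ into $H$.
Then $Bz\subseteq H$.  As right modules, $B\cong Bz$, so $B$ is finitely
generated on the right.
\end{proof}

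\begin{Lemma}
\label{lem:ext}
Let $N$ be an $R$-bimodule which is finitely generated on both sides, and
let $M$ be a finitely generated right $R$-module.  Then each
$\Ext^j_{R^\op}(N,M)$ is a finitely generated right $R$-module.
\end{Lemma}

\begin{proof}
The modules $M$ for which the conclusion holds form a thick class $\sS$.
Let $\bar R$ be a prime factor ring whose finitely generated torsion right
modules are in $\sS$, and let $\bar Q$ be its quotient ring.  By lemma
\ref{lem:generation}, it is enough to show that $\bar R$ is in $\sS$.

Set $B=\Ext^j_{R^\op}(N,\bar R)$.  This is an $\bar R$-$R$-bimodule.
Resolving $N$ by finitely generated projective right modules shows that it
is finitely generated on the left.  Its left torsion submodule $B_0$ is
therefore killed by a non-zero central element $w$ of $\bar R$.  The kernel
of $w$ on $B$ is a quotient of $\Ext^{j-1}_{R^\op}(N,\bar R/w\bar R)$, so
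$B_0$ is finitely generated on the right.

The quotient $B/B_0$ embeds as a bimodule into
\[
  \bar Q\otimes_{\bar R}B
  \cong\Ext^j_{R^\op}(N,\bar Q)
  \cong\Hom_{\bar Q^\op}(U\otimes_{\bar R}\bar Q,\bar Q),
\]
where $U=\Tor_j^R(N,\bar R)$.  The bimodule $U$ is finitely generated on the
right, as is seen by resolving the right module $N$.  It is finitely
generated on the left, as is seen by resolving the left $R$-module
$\bar R$.  By lemma \ref{lem:dual}, $B/B_0$ is finitely generated on the
right, and hence so is $B$.
\end{proof}

\begin{Theorem}
\label{thm:PI}
Suppose that $R$ satisfies one of the following.
\begin{enumerate}
\item $R$ is a noetherian PI ring.
\item $R$ is finitely generated as a right module over a commutative
noetherian subring.
\end{enumerate}
Then the conclusions of theorems \ref{thm:complexes} and \ref{thm:modules}
hold for $R$.  In particular, each $R$-module has a special Gorenstein
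projective precover, and each Gorenstein projective $R$-module is
Gorenstein flat.
\end{Theorem}

\begin{proof}
It is enough to verify setup \ref{set:main}.  In case (2), the ring $R$ is
right noetherian, and it is itself a test bimodule, with $T=C$ equal to the
given subring.

In case (1), let $\fq$ be a prime ideal, and let $T$ be the trace ring of
$R/\fq$.  I use the following standard facts from \cite[sec.\ 13.9]{MR}.
The ring $T$ lies between $R/\fq$ and its quotient ring, and it is integral
over a central subring.  It shares a non-zero ideal with $R/\fq$, and since
$R/\fq$ is noetherian, $T$ is finitely generated over $R/\fq$ on both sides.

So $T$ is a noetherian PI ring.  By lemma \ref{lem:ext}, the modules
$\Ext^j_{R^\op}(T,M)$ are finitely generated over $R$, and hence over $T$,
whenever $M$ is finitely generated.  Thus ${}_TT_R$ is a test bimodule.  It
is also a non-zero torsion free right $R/\fq$-module.  As $\fq$ was
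arbitrary, lemma \ref{lem:generation} shows that a thick class containing
all test bimodules contains $R$.
\end{proof}

\begin{Example}
Here is a ring covered by theorem \ref{thm:PI} which is not finite over
its centre, and which has a flat module of infinite projective dimension.

Let $A_0$ be Nagata's noetherian domain of infinite Krull dimension
\cite[app.\ A1, ex.\ 1]{Nagata}, constructed over a field of characteristic
$0$ and cardinality $\aleph_\omega$.  Its localizations at maximal ideals
are regular of unbounded dimension $d$.  Over such a localization the
fraction field $K$ has projective dimension $d$, by \cite{Osofsky}.  So $K$
has infinite projective dimension over $A_0$.

Let $\sigma$ be the automorphism $t\mapsto t+1$ of $A=A_0[t]$, and set
\[
  R=A[x;\sigma]/(x^2).
\]
This ring is noetherian and satisfies the identity $[u,v][u',v']=0$.  Its
centre is $A_0$, over which it is free of infinite rank.  The flat
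$R$-module $R\otimes_{A_0}K$ has infinite projective dimension, since its
restriction to $A_0$ does.
\end{Example}

\begin{thebibliography}{99}

\bibitem{CIS} M.~Cort\'es-Izurdiaga and J.~\v Saroch, {\em The cotorsion pair
generated by the Gorenstein projective modules and $\lambda$-pure-injective
modules}, arXiv:2104.08602.

\bibitem{Cox} S.~Cox, {\em Maximum deconstructibility in module categories},
arXiv:2012.11084.

\bibitem{EIY} S.~Estrada, A.~Iacob, and K.~Yeomans, {\em Gorenstein projective
precovers}, Mediterr.\ J.\ Math.\ {\bf 14} (2017).

\bibitem{HLZ} Y.~Hua, S.-J.~Li, and C.~Zhang,
{\em $\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative
Noetherian rings}, arXiv:2611.28900.

\bibitem{Jorgensen} P.~J\o rgensen, {\em The Gorenstein projective modules are
precovering}, arXiv preprint (2003).  See also {\em Existence of Gorenstein
projective resolutions and Tate cohomology}, J.\ Eur.\ Math.\ Soc.\ {\bf 9}
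(2007), 59--76.

\bibitem{Jorgensen2} P.~J\o rgensen, {\em The homotopy category of complexes of
projective modules}, Adv.\ Math.\ {\bf 193} (2005), 223--232.

\bibitem{Krause} H.~Krause, {\em Smashing subcategories and the telescope
conjecture --- an algebraic approach}, Invent.\ Math.\ {\bf 139} (2000),
99--133.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, ``Noncommutative Noetherian
rings'', Grad.\ Stud.\ Math., Vol.\ 30, Amer.\ Math.\ Soc., 2001.

\bibitem{MS} D.~Murfet and Sh.~Salarian, {\em Totally acyclic complexes over
noetherian schemes}, Adv.\ Math.\ {\bf 226} (2011), 1096--1133.

\bibitem{Nagata} M.~Nagata, ``Local rings'', Interscience, 1962.

\bibitem{Neeman} A.~Neeman, {\em The homotopy category of flat modules, and
Grothendieck duality}, Invent.\ Math.\ {\bf 174} (2008), 255--308.

\bibitem{Osofsky} B.~L.~Osofsky, {\em Homological dimension and the continuum
hypothesis}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 132} (1968), 217--230.

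\bibitem{SS} J.~\v Saroch and J.~\v S\v tov\'\i\v cek, {\em Singular compactness
and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta
Math.\ (N.S.) {\bf 26} (2020), paper no.\ 23.

\bibitem{SZ} J.~T.~Stafford and J.~J.~Zhang, {\em Homological properties of
(graded) Noetherian PI rings}, J.\ Algebra {\bf 168} (1994), 988--1026.

\bibitem{Zhang} C.~Zhang, {\em Commutative coherent rings with
$\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\end{thebibliography}

\end{document}
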